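\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Parallelograms and Moduli of Centrally Symmetric Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centrally symmetric convex polyhedral surfaces with $2n$ vertices and prescribed cone angles form a real hyperbolic manifold of dimension $2n-3$. We prove a Crofton formula for its period map. It implies that each of these surfaces has a centrally symmetric tiling by at most $2\binom{2n-2}{2}$ parallelograms, which confirms a conjecture of Wang and Wu. We also compute the volume of the moduli space for all $n$ and all cone angles. The answer is a linear combination of classical polylogarithms of weight $n-1$.
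\end{abstract}

\section{Introduction}

By the work of Deligne and Mostow \cite{DM} and of Thurston \cite{Th}, the convex polyhedral surfaces with prescribed cone angles form a complex hyperbolic manifold. Its volume was determined by McMullen \cite{McM}, and by a different method by Koziarz and Nguyen \cite{KN}. Fillastre \cite[Question 5]{Fi} asked whether the centrally symmetric polyhedra carry a real hyperbolic structure. For octahedra this was answered by Wang \cite{Wa}. Each such octahedron can be cut into twelve parallelograms, and their side lengths identify the moduli space with an ideal tetrahedron. Wang and Wu \cite{WW} then constructed the real hyperbolic structure for any number $2n$ of vertices. They conjectured that every centrally symmetric convex polyhedral surface can be decomposed into finitely many parallelograms, and they proved this for $n=4$ and $n=5$, with at most $2\binom{2n-2}{2}$ parallelograms.

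In this article we prove the conjecture for all $n$, with the same bound, and we use the tilings to compute the volume of the moduli space. To state the results we need some notation. Let $n\geq 3$ and let $\mu=(\mu_1,\ldots,\mu_n)$ be positive numbers with sum $1$. A \emph{symmetric surface of type $\mu$} is an oriented flat cone sphere with $2n$ labelled cone points $p_j^\pm$ of angle $2\pi(1-\mu_j)$, which has a fixed point free isometric involution exchanging $p_j^+$ and $p_j^-$. The boundary of a centrally symmetric convex polytope in $\mathbb{R}^3$ is such a surface. We write $\mathcal{M}(\mu)$ for the space of symmetric surfaces of type $\mu$, up to similarities that preserve the orientation and the labels. Up to scale, each of them is the unit sphere $S^2$ with a metric
\begin{equation}\label{metric}
g_x=\prod_{j=1}^n\bigl(\sin d(\,\cdot\,,x_j)\bigr)^{-2\mu_j}\,g_{\mathrm{round}}
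\end{equation}
for some unit vectors $x=(x_1,\ldots,x_n)$, no two of which are parallel.

Put $\mathcal{C}=\{\pm1\}^n/\pm1$. For $c\in\mathcal{C}$ let the \emph{chamber} $\Delta_c(x)$ be the set of $\ell\in S^2$ for which the signs of $\langle x_1,\ell\rangle,\ldots,\langle x_n,\ell\rangle$ represent $c$. We call $c$ the class of the great circle $\ell^\perp$. Let $T(x)$ be the set of classes whose chamber is nonempty, and put
\begin{equation}\label{masses}
m_c(x)=\frac1{2\pi}\int_{\Delta_c(x)}\rho_x(\ell)\,d\ell ,\qquad
\rho_x(\ell)=\prod_{j=1}^n|\langle x_j,\ell\rangle|^{-\mu_j}.
\end{equation}
For two classes let $\mu(c,c')$ be the sum of the $\mu_j$ over the places where their sign vectors differ. It is defined up to replacing it by $1-\mu(c,c')$. Our first result is the following.

\begin{thm}\label{tilingthm}
The surface $(S^2,g_x)$ has an edge-to-edge tiling by parallelograms that is invariant under the antipodal map and is dual to an arrangement of great circles, one of each class in $T(x)$. The two tiles that belong to the circles $c$ and $c'$ have sides $m_c(x)$ and $m_{c'}(x)$ and an angle $\pi\mu(c,c')$.

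There is also an invariant tiling, with other side lengths, that is dual to at most $2n-2$ of these circles. In particular every centrally symmetric convex polyhedral surface with $2n$ vertices has a centrally symmetric tiling by at most $2\binom{2n-2}{2}$ parallelograms.
\end{thm}

The tiles are parallelograms in the intrinsic metric, so they may be folded along edges of the polytope. The construction of a tiled surface from an arrangement of great circles is due to Wang and Wu. The difficulty is to show that every surface arises from it. We do this by writing the period point as a positive combination of isotropic vectors attached to great circles (Theorem \ref{crofton}).

The hyperbolic metric on $\mathcal{M}(\mu)$ is normalized to have curvature $-1$. Our second result is a real counterpart of McMullen's formula.

\begin{thm}\label{volumethm}
For all $n\geq3$ and all $\mu$ we have
\begin{equation}\label{volumeformula}
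\vol\mathcal{M}(\mu)=2^{n-1}\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k^{n-1}}\prod_{j=1}^n\sin(\pi k\mu_j).
\end{equation}
\end{thm}

For $n=3$ this is twice the classical formula for the volume of an ideal tetrahedron, in agreement with \cite{Wa}. The factor two appears because our surfaces are oriented. For equal weights and $n=4$ or $n=6$ the volumes are $\frac78\zeta(3)$ and $\frac{41}{216}\zeta(5)$.

\section{Flat cone spheres}

This section collects the facts on symmetric surfaces and their periods that we need. Let $X=(S^2)^n$ and let $X^\circ$ be the open subset where $x_i\neq\pm x_j$ for all $i\neq j$. Put $Y=X/SO(3)$ and $Y^\circ=X^\circ/SO(3)$. The space $Y$ is compact. Its finitely many points where all $x_j$ are parallel are called \emph{cusps}. Away from these $SO(3)$ acts freely, and $Y$ is an oriented manifold of dimension
\[ d=2n-3. \]
Both $X^\circ$ and $Y^\circ$ are connected. For $x\in X^\circ$ we call the $\pm x_j$ the marked points and write $U_x$ for their complement in $S^2$.

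\subsection{Symmetric surfaces}

\begin{prop}
The map $x\mapsto(S^2,g_x)$ induces a bijection $Y^\circ\rightarrow\mathcal{M}(\mu)$.
\end{prop}
\begin{proof}
The round Laplacian of $\log\sin d(\,\cdot\,,x_j)$ is $-1$ away from $\pm x_j$. Since $\sum\mu_j=1$ the metric $g_x$ is flat, and it has the required cone angles. Conversely, uniformize a symmetric surface. Its involution is antiholomorphic without fixed points, so it is conjugate to the antipodal map, whose centralizer in the M\"obius group is $SO(3)$. Two conformal flat metrics with the same cone points and angles are proportional, because the logarithm of their ratio is bounded and harmonic.
\end{proof}

\begin{lem}\label{meandirection}
Choose signs $\epsilon_j$ and a field of directions on an open subset of $U_x$. Let $\varphi_j(p)$ be a continuous determination of the angle at $p$ from this field to the great arc that leads to $\epsilon_jx_j$. Then the field of directions with angle $\sum\mu_j\varphi_j$ is parallel for $g_x$.
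\end{lem}
\begin{proof}
The metric $(\sin d(\,\cdot\,,x_j))^{-2}g_{\mathrm{round}}$ is that of a flat cylinder, in which the direction to $\epsilon_jx_j$ is parallel. So its connection form with respect to the chosen field is $-d\varphi_j$. The connection form of $e^{2f}g_{\mathrm{round}}$ is an affine function of $f$. Hence that of $g_x$ is $-\sum\mu_j\,d\varphi_j$.
\end{proof}

\subsection{The real period map}

The parallel vector fields of $g_x$ form a unitary local system $L_x$ of rank one on $U_x$. Its monodromy around each marked point is nontrivial, so $H_x=H^1(U_x,L_x)$ has dimension $2n-2$ and agrees with cohomology with compact supports. The identity of the tangent bundle is a closed $1$-form with values in $L_x$. Its class $P(x)\in H_x$ is the \emph{period vector}.

Let $\mathcal{T}_x$ be the Teichm\"uller space of $S^2$ with the $2n$ points $\pm x_j$. We view its points as marked flat cone spheres with the given angles, up to scale. For nearby $x$ the spaces $\mathcal{T}_x$ are canonically identified. A marking identifies the local system of a surface with $L_x$ up to a scalar, so periods define a map $\mathcal{T}_x\rightarrow\mathbb{P}(H_x)$.

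\begin{thm}[{Deligne and Mostow \cite[\S\S2--3]{DM}, Thurston \cite[\S3]{Th}}]\label{DMT}
The cup product defines a Hermitian form of signature $(1,2n-3)$ on $H_x$, whose value on a period vector is the area. The map $\mathcal{T}_x\rightarrow\mathbb{P}(H_x)$ is locally biholomorphic.
\end{thm}

We pass to real hyperbolic geometry by means of an antiunitary involution, as is done for other moduli problems in \cite{ACT,Chu,HR}. The differential of the antipodal map acts antilinearly and isometrically on $L_x$. It induces an antiunitary involution $\chi$ of $H_x$ which fixes $P(x)$. The fixed space
\[ E_x=H_x^\chi \]
is a real vector space with a symmetric form $(\cdot,\cdot)$ of signature $(1,d)$. We call the half of its timelike cone that contains $P(x)$ positive. An isometry of local systems that respects the involutions is unique up to sign, and we always choose the sign that preserves the positive cones. In this way the $E_x$ form a flat bundle $E$ over $X^\circ$, which descends to $Y^\circ$.

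Locally $Y^\circ$ is the fixed set of the antiholomorphic involution of $\mathcal{T}_x$ induced by the antipodal map, and the period map intertwines this involution with $\chi$. By Theorem \ref{DMT} the map $P$ is therefore a local homeomorphism from $Y^\circ$ to the real ball in $\mathbb{P}(E)$. This is the hyperbolic structure on $\mathcal{M}(\mu)$ found in \cite{WW}. We orient $E$ so that $P$ preserves orientation.

A \emph{marked surface over $x$} is a symmetric surface $S$ of type $\mu$ with an orientation preserving homeomorphism $S^2\rightarrow S$ that commutes with the involutions and sends $\pm x_j$ to $p_j^\pm$. It defines a point of $\mathcal{T}_x$ and a period vector $P(S)$ in the positive cone of $E_x$.

\section{Great circles}

The main result of this section is a formula for the period vector in the style of Crofton's formula for length. Both of our theorems rest on it.

\subsection{Zone vectors}

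Let $x\in X^\circ$ and let $\ell\in S^2$ be such that the great circle $\ell^\perp$ avoids the marked points. Exactly one of $\pm x_j$ lies in the hemisphere with centre $\ell$. For $p\in\ell^\perp$ we regard $\ell$ as a tangent vector at $p$, and we let $\psi_j\in(-\pi/2,\pi/2)$ be the angle from $\ell$ to the direction of that point. Define $u(\ell,p)$ to be the tangent vector at $p$ of $g_x$-length one that makes the angle $\sum\mu_j\psi_j$ with $\ell$. Thus $u(\ell,p)$ is the mean direction in which the marked points of the hemisphere are seen from $p$.

\begin{lem}\label{uproperties}
The field $u(\ell,\cdot)$ is parallel along $\ell^\perp$. We have $u(-\ell,p)=-u(\ell,p)$, and the antipodal map carries $u(\ell,p)$ to $u(-\ell,-p)$. If $\ell'$ is obtained from $\ell$ by a counterclockwise rotation about $p$ through an angle less than $\pi$, then $u(\ell',p)$ is obtained from $u(\ell,p)$ by a counterclockwise rotation through
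\[ \pi\sum_{j\in I}\mu_j,\qquad I=\{j\ ;\ \langle x_j,\ell\rangle\langle x_j,\ell'\rangle<0\}. \]
\end{lem}
\begin{proof}
The first statement is Lemma \ref{meandirection} and the symmetries are clear from the definition. When $\ell$ rotates about $p$, the vector $u$ stays fixed as long as no $\langle x_j,\ell\rangle$ vanishes. When $\langle x_j,\ell\rangle$ changes sign, $\psi_j$ jumps from $-\pi/2$ to $\pi/2$. This happens at most once for each $j$.
\end{proof}

For a path $\gamma$ in $U_x$ transverse to $\ell^\perp$ we put
\[ e_\ell(\gamma)=\sum_{\gamma(t)\in\ell^\perp}\sign\langle\gamma'(t),\ell\rangle\;u(\ell,\gamma(t)), \]
where the terms are added in a parallel frame along $\gamma$. This is the cocycle dual to the circle $\ell^\perp$ with coefficient $u(\ell,\cdot)$. By Lemma \ref{uproperties} we have $e_{-\ell}=e_\ell$, and its cohomology class is fixed by $\chi$. When $\ell$ moves inside a chamber, the circle moves by an isotopy, and by Lemma \ref{meandirection} its coefficient moves by parallel transport. So the cohomology class depends only on the class $c$ of the circle. We call it the \emph{zone vector}
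\[ e_c\in E_x,\qquad c\in T(x). \]
It is determined up to sign by the isotopy class of the circle. Hence $e_c$ is a flat section of $E$ over the open set where $c\in T(x)$.

\subsection{A Crofton formula}

The integrals $m_c(x)$ converge and depend continuously on $x\in X^\circ$. This is proved in the Appendix.

\begin{thm}\label{crofton}
For every $x\in X^\circ$ we have $\displaystyle P(x)=\sum_{c\in T(x)}m_c(x)\,e_c$.
\end{thm}
\begin{proof}
Let $p\in U_x$. If all marked points lie on one great circle, we assume that $p$ is not on it. Identify the tangent plane at $p$, with its round metric, with $\mathbb{C}$. Let $\varphi_j$ be the angle of the direction to $x_j$ and put $r_j=\sin d(p,x_j)$. On the unit disc consider the holomorphic function
\[ \Phi(z)=\prod_{j=1}^n\bigl(1+ze^{-2i\varphi_j}\bigr)^{-\mu_j},\qquad\Phi(0)=1. \]
For $\ell=e^{i\varphi}$ we have $\psi_j\equiv\varphi_j-\varphi$ modulo $\pi$, and therefore
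\[ 1+e^{2i(\varphi-\varphi_j)}=2\cos\psi_j\;e^{-i\psi_j},\qquad|\langle x_j,\ell\rangle|=r_j\cos\psi_j . \]
The round length of $u(\ell,p)$ is $\prod r_j^{\mu_j}$. Since $\sum\mu_j=1$ we obtain
\[ \rho_x(\ell)\,u(\ell,p)=2e^{i\varphi}\,\Phi(e^{2i\varphi}). \]
For a tangent vector $v$ we have $2\langle v,\ell\rangle=ve^{-i\varphi}+\bar ve^{i\varphi}$. So $\langle v,\ell\rangle\rho_x(\ell)u(\ell,p)$ is the boundary value at $z=e^{2i\varphi}$ of the holomorphic function $(v+\bar vz)\Phi(z)$. The $\varphi_j$ are not all congruent modulo $\pi$, so each boundary singularity of $\Phi$ has exponent less than one. The mean value property therefore applies and gives
\begin{equation}\label{pointwise}
v=\frac1{2\pi}\int_0^{2\pi}\langle v,\ell\rangle\,\rho_x(\ell)\,u(\ell,p)\,d\varphi .
\end{equation}

Now let $\gamma$ be a great arc in $U_x$ that does not run along a great circle through all marked points. Put $v=\gamma'(t)$ in Equation \ref{pointwise} and integrate over $t$ in a parallel frame. The map $(t,\varphi)\mapsto\ell\in S^2$ has Jacobian $|\langle\gamma'(t),\ell\rangle|$, and the preimages of $\ell$ correspond to the intersections of $\gamma$ with $\ell^\perp$. As $\rho_x$ is integrable, the change of variables formula gives
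\[ \int\gamma'(t)\,dt=\frac1{2\pi}\int_{S^2}\rho_x(\ell)\,e_\ell(\gamma)\,d\ell . \]
Every twisted cycle is homologous to a combination of such arcs. So $P(x)$ is the integral of the classes of the $e_\ell$ against $\rho_x/2\pi$, and these classes are constant on each chamber.
\end{proof}

\section{Parallelogram tilings}

\subsection{Tilings from arrangements}

We recall the construction of \cite[\S3]{WW}, in a form that displays its periods. It is a version on the sphere of the duality between line arrangements and tilings of zonogons.

Let $x\in X^\circ$. A vector $w\in\mathbb{R}_{\geq0}^{\mathcal{C}}$ with $\supp w\subset T(x)$ is called \emph{separating} if any two marked points are separated by the circles of some class in $\supp w$. This holds if $\supp w=T(x)$. A separating vector has at least three nonzero entries.

Given such a $w$, choose $\ell_c\in\Delta_c(x)$ for $c\in\supp w$ so that no three of the circles $\ell_c^\perp$ meet. They cut $S^2$ into convex polygons, which we call regions. Each region contains at most one marked point. To a point $p$ where the circles $c$ and $c'$ cross we assign the parallelogram in $(T_pS^2,g_x)$ spanned by
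\[ w_c\,u(\ell_c,p)\quad\text{and}\quad w_{c'}\,u(\ell_{c'},p). \]
By Lemma \ref{uproperties} it has an angle $\pi\mu(c,c')$, and these two vectors have the same orientation as $\ell_c,\ell_{c'}$. We glue the parallelograms at consecutive crossings of a circle along their sides in the direction of $u$, using parallel transport along the circle. The result is the cell decomposition of $S^2$ dual to the arrangement, with a parallelogram metric on each cell. It has one vertex for each region, and we place this vertex at the marked point if the region contains one. We denote the resulting surface by $S(x,w)$.

\begin{prop}\label{tiledperiods}
The surface $S(x,w)$ is a marked surface over $x$ with period vector $\sum w_ce_c$. The zone vectors have the Gram matrix
\begin{equation}\label{gram}
(e_c,e_{c'})=G_\mu(c,c'):=\sin\pi\mu(c,c').
\end{equation}
The distance between two cone points of $S(x,w)$ is at most the sum of the $w_c$ over the classes that separate them.
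\end{prop}
\begin{proof}
Let $R$ be a region, with inward normals $\ell_1,\ldots,\ell_k$ in cyclic order. By Lemma \ref{uproperties} the total angle at its vertex is $\pi\sum\mu_js_j$, where $s_j$ is the number of sign changes in the cyclic sequence $\langle x_j,\ell_1\rangle,\ldots,\langle x_j,\ell_k\rangle$. The normals are the vertices of the convex polygon polar to $R$. So $s_j=0$ if $R$ contains $x_j$ or $-x_j$, and $s_j=2$ otherwise. This gives the required cone angles. The construction commutes with the antipodal map.

By construction the local system of $S(x,w)$ is identified with $L_x$ along the arrangement, and hence on $U_x$. Crossing $\ell_c^\perp$ in the direction of $\ell_c$ corresponds to running along an edge with vector $w_cu(\ell_c,\cdot)$. So the period vector is $\pm\sum w_ce_c$. As $w$ ranges over the separating vectors, these sums form a convex set of timelike vectors, which contains $P(x)$ by Theorem \ref{crofton}. The sign is therefore $+$.

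Any two circles cross twice, so the area is $\sum_{c,c'}w_cw_{c'}G_\mu(c,c')$. This proves Equation \ref{gram}. Finally, two marked points can be joined by a path that crosses each separating circle once and no other circle. The dual edge path gives the bound on the distance.
\end{proof}

Note that $G_\mu(c,c)=0$ and that $G_\mu(c,c')>0$ for $c\neq c'$.

\begin{lem}\label{continuity}
The point of $\mathcal{T}_x$ defined by $S(x,w)$ does not depend on the choice of the circles. It depends continuously on the pair $(x,w)$, where $x\in X^\circ$ and $w$ is separating for $x$.
\end{lem}
\begin{proof}
Up to sign, each $\ell_c$ ranges over a convex polygon. Two choices can be joined by a path along which the arrangement changes only when one circle passes through the crossing points of two others. The triangle that shrinks in such a move contains no marked point. So the three parallelograms around its vertex form a planar hexagon, and the move replaces them by the other tiling of this hexagon. The marked surface does not change.

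Now let $(x^k,w^k)\rightarrow(x,w)$ and put $S_k=S(x^k,w^k)$. For large $k$ we can use the circles chosen for $S(x,w)$, which we call old, and add new circles for the other classes in $\supp w^k$. The weights of the new circles tend to zero. The surface $S_k$ then consists of three kinds of pieces.
\begin{enumerate}
\item For each crossing of two old circles there is a large tile. It converges to the corresponding tile of $S(x,w)$.
\item For each arc of the old arrangement, the tiles at the new crossings on this arc form a strip between two large tiles. The strip may be empty, and its width tends to zero.
\item For each old region $R$, the cells dual to the regions, arcs and crossings inside $R$ form a contractible subcomplex $K_R$. It contains at most one cone point, and its diameter tends to zero.
\end{enumerate}
Choose a vertex $v_R$ of $K_R$, equal to the cone point if there is one. Fix a small $r>0$. For large $k$ the ball of radius $r$ about $v_R$ lies in a disc formed by $K_R$, the adjacent corners of large tiles and the adjacent ends of strips. This disc is flat away from $v_R$. By Gauss--Bonnet it contains no geodesic loop or geodesic bigon based at $v_R$, so the ball is a standard Euclidean cone or disc.

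For adjacent regions $R$ and $R'$ we can therefore join $v_R$ to $v_{R'}$ by a straight segment along the strip. Its ends lie in the two balls, and its middle part lies in the union of the strip and the two large tiles beside it. These segments cut $S_k$ into quadrilaterals that converge to the tiles of $S(x,w)$. Hence the markings can be represented by maps $S(x,w)\rightarrow S_k$ whose bi-Lipschitz constants tend to one.
\end{proof}

\subsection{The tilings of a given surface}

The period map is only locally injective, so Theorem \ref{crofton} alone does not identify $S(x,m(x))$ with $(S^2,g_x)$. We complete the argument by deforming to a doubled polygon.

\begin{thm}\label{identification}
Let $x\in X^\circ$ and let $w\in\mathbb{R}_{\geq0}^{\mathcal{C}}$ satisfy $\supp w\subset T(x)$ and $\sum w_ce_c=P(x)$. Then $w$ is separating, and the marking of $S(x,w)$ is isotopic to an isometry $(S^2,g_x)\rightarrow S(x,w)$ that commutes with the involutions.
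\end{thm}
\begin{proof}
We begin with $w=m(x)$. Let $Z\subset X^\circ$ be the set of $x$ for which $S(x,m(x))$ and $(S^2,g_x)$ define the same point of $\mathcal{T}_x$. It is closed by Lemma \ref{continuity}. The two surfaces have the same periods by Theorem \ref{crofton} and Proposition \ref{tiledperiods}, so $Z$ is open by Theorem \ref{DMT}.

To see that $Z$ is not empty, let the $x_j$ lie on the equator, with longitudes $\theta_j$. Each hemisphere of $(S^2,g_x)$ is then a centrally symmetric convex $2n$-gon with exterior angles $\pi\mu_j$. The side over an arc $J$ between consecutive marked points has length
\begin{equation}\label{side}
\int_J\prod_j|\sin(\theta-\theta_j)|^{-\mu_j}\,d\theta .
\end{equation}
There are $n$ classes in $T(x)$, one for each pair $\pm J$. For $\ell$ with longitude $\theta$ and latitude $\beta$ we have
\[ \rho_x(\ell)\,d\ell=\prod_j|\cos(\theta-\theta_j)|^{-\mu_j}\,d\theta\,d\beta . \]
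Each chamber consists of two lunes, so $m_c(x)$ equals the integral (\ref{side}). Take the circles to be small perturbations of meridians. The tiles at the crossings near the north pole $N$ form a standard tiling of the zonogon spanned by the vectors $m_c(x)u(\ell_c,N)$. By Lemma \ref{uproperties} this zonogon is the $2n$-gon above. The same holds near the south pole, and so $x\in Z$. Since $X^\circ$ is connected we get $Z=X^\circ$.

For general $w$ put $w_t=(1-t)m(x)+tw$. For $t<1$ the vector $w_t$ is separating and $S(x,w_t)$ has period vector $P(x)$. By Lemma \ref{continuity} and Theorem \ref{DMT} this path in $\mathcal{T}_x$ is constant. The area is constant too, so all these surfaces are isometric to $(S^2,g_x)$. If $w$ failed to separate two marked points, their distance would tend to zero as $t\rightarrow1$ by Proposition \ref{tiledperiods}. Hence $w$ is separating, and by continuity the conclusion holds for $t=1$.

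An orientation preserving isometry that fixes all the marked points is the identity. So the isometry we have found commutes with the involutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilingthm}]
The first statement is Theorem \ref{identification} for $w=m(x)$. The vector $P(x)$ lies in the convex cone spanned by the zone vectors, in a space of dimension $2n-2$. By Carath\'eodory's theorem it is a nonnegative combination of at most $2n-2$ of them. Applying Theorem \ref{identification} to this combination gives a tiling with two tiles for each pair of its circles.
\end{proof}

\subsection{Examples}

\begin{ex}[The cube]
Let $n=4$ and $\mu_j=\frac14$, and let the $x_j$ be the vertices of a regular tetrahedron. There are three classes of type $({+}{+}{-}{-})$ and four of type $({+}{+}{+}{-})$. By Equation \ref{gram} the sum of the first three zone vectors is $1/\sqrt2$ times the sum of the other four. The first sum gives the six faces of the unit cube. The second gives its tiling by twelve squares of side $1/\sqrt2$, each of which has an edge of the cube as a diagonal.
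\end{ex}

\begin{ex}[Octahedra]\label{octahedra}
We recover the theorem of \cite{Wa}. Let $n=3$ and let $Y^+\subset Y^\circ$ be the connected open set where $\det(x_1,x_2,x_3)>0$. On it $T(x)$ consists of all four classes, while on its boundary some class is missing. By Lemma \ref{masslemma} the normalized vector $\bar m=m/\sum m_c$ defines a proper map from $Y^+$ to the open $3$-simplex. By Theorem \ref{crofton} this map is locally the period map, so it is a covering and hence a homeomorphism. Thus $Y^+$ is isometric to the interior of the ideal tetrahedron spanned by the four zone vectors.

By Equation \ref{gram} a horospherical section of this tetrahedron has sides proportional to $\sin\pi\mu_j$. So the dihedral angles are the $\pi\mu_j$. The same holds where the determinant is negative. The volume formula for an ideal tetrahedron \cite{Mi1} now gives
\[ \vol\mathcal{M}(\mu)=\sum_{k=1}^\infty\frac1{k^2}\sum_{j=1}^3\sin(2\pi k\mu_j)
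=4\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k^2}\prod_{j=1}^3\sin(\pi k\mu_j). \]
This is Theorem \ref{volumethm} for $n=3$.
\end{ex}

\section{The volume of the moduli space}

We write $V_n(\mu)=\vol\mathcal{M}(\mu)$. The volume of a hyperbolic cone manifold varies according to Schl\"afli's formula; see for example \cite{CHK}. To apply this idea without analysing the completion of $\mathcal{M}(\mu)$, we use the tilings to write $V_n$ as a finite signed sum of volumes of simplices, with a combinatorial pattern that does not depend on $\mu$.

\subsection{Signed triangulations}

The set $T(y)$ is defined for every $y\in Y$. It has one element if $y$ is a cusp and at least two otherwise. We call a continuous map $a:Y\rightarrow\mathbb{R}_{\geq0}^{\mathcal{C}}$ a \emph{weighting} if $\supp a(y)=T(y)$ for all $y$. By Lemma \ref{masslemma} the map $\bar m$ is a weighting. By Lemma \ref{continuity} each weighting defines a continuous map
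\[ f_a:Y^\circ\rightarrow\mathcal{M}(\mu),\qquad y\mapsto S(y,a(y)). \]

\begin{lem}\label{degree}
The map $f_a$ is proper and has degree one.
\end{lem}
\begin{proof}
By Theorem \ref{identification} the map $f_{\bar m}$ is the identity. It suffices to show that the homotopy defined by the weightings $a_t=(1-t)a+t\bar m$ is proper. Suppose that $y_k\rightarrow y\notin Y^\circ$ and $t_k\rightarrow t$, and put $w^k=a_{t_k}(y_k)$.

If $y$ is not a cusp, the area of $S(y_k,w^k)$ has a positive limit by Equation \ref{gram}. Two marked points coincide at $y$, and the classes that separate them are not in $T(y)$. So their distance tends to zero by Proposition \ref{tiledperiods}.

If $y$ is a cusp, let $T(y)=\{c_0\}$ and $s_k=\sum_{c\neq c_0}w^k_c$. Then $s_k\rightarrow0$, and the area is at least a positive constant times $s_k$. The tiles along the circle $c_0$ form an annulus whose core curve has length $2s_k$ and has $n$ cone points on each side. After scaling to area one, the length of this curve tends to zero.

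In both cases the surfaces leave every compact subset of $\mathcal{M}(\mu)$.
\end{proof}

Let $D_{ij}^\pm\subset Y$ be the locus $x_i=\pm x_j$. It is a copy of the space $Y$ for $n-1$ points. We give it the weights $\mu^{ij}$, obtained by replacing $\mu_i$ and $\mu_j$ by their sum. The space $Y$ is a compact semialgebraic set. So it has a finite triangulation in which the $D_{ij}^\pm$ are subcomplexes and $T$ is constant on open simplices. We fix one and let $K$ be its barycentric subdivision.

A $d$-simplex $\sigma$ of $K$ has vertices $v_0,\ldots,v_d$, where $v_k$ is the barycentre of a $k$-simplex of the first triangulation. The condition $c\in T(y)$ is open, so
\[ T(v_0)\subset T(v_1)\subset\cdots\subset T(v_d). \]
Choose for each vertex $v$ of $K$ a nonnegative vector $a(v)$ with support $T(v)$. By these inclusions the linear extension of $a$ is a weighting.

Over the interior of $\sigma$ the bundle $E$ is trivial, and we can form the vectors
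\[ A_k=\sum_ca_c(v_k)\,e_c,\qquad k=0,\ldots,d. \]
They lie in the closed positive cone, and $A_k$ is timelike for $k\geq1$. Their Gram matrix
\[ \Gamma_\sigma=\bigl(a(v_k)^tG_\mu\,a(v_l)\bigr)_{k,l} \]
is analytic in $\mu$. If they are linearly independent, they span a hyperbolic simplex with at most one ideal vertex. We denote its volume by $\vol(\sigma)$, and we put $\varepsilon_\sigma=\pm1$ according to whether or not its orientation in $E$ agrees with that of $\sigma$ in $Y$. If they are dependent we put $\varepsilon_\sigma=\vol(\sigma)=0$.

\begin{prop}\label{signedsum}
We have $V_n(\mu)=\sum_\sigma\varepsilon_\sigma\vol(\sigma)$.
\end{prop}
\begin{proof}
By Proposition \ref{tiledperiods}, the map $f_a$ is given on $\sigma\cap Y^\circ$ in period coordinates by
\[ \sum t_kv_k\longmapsto\Bigl[\,\sum t_kA_k\Bigr]. \]
Here the fibres of $E$ at $y$ and $f_a(y)$ are identified by the marking. This identification preserves orientation, because the homotopy of Lemma \ref{degree} connects it to the identity.

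The images of the degenerate simplices and of the simplices of dimension less than $d$ have measure zero. Any other point of $\mathcal{M}(\mu)$ has finitely many preimages, and their number, counted with the signs $\varepsilon_\sigma$, is one by Lemma \ref{degree}. Integrating this count over $\mathcal{M}(\mu)$ gives the formula.
\end{proof}

\begin{lem}\label{generic}
For given $\mu$ the vectors $a(v)$ can be chosen so that no $d$-simplex is degenerate.
\end{lem}
\begin{proof}
We claim that the $e_c$ with $c\in T(v_k)$ span a space of dimension at least $k+1$. Let $\tau$ be the open $k$-simplex with barycentre $v_k$. On $\tau$ the $x_j$ span a constant number $r$ of lines. If $r=1$ then $k=0$, and if $r=2$ then $k\leq1$. In these cases the claim follows from Equation \ref{gram}.

If $r\geq3$, then $\tau$ lies in the moduli space for $r$ points with merged weights. Its period map is locally injective, and by Theorem \ref{crofton} it maps $\tau$ into the projectivized span of the zone vectors indexed by $T(v_k)$. So that span has dimension at least $k+1$. It contains a timelike vector and is therefore nondegenerate. Merging weights does not change the entries of $G_\mu$ on $T(v_k)$, so this matrix has rank at least $k+1$. This proves the claim.

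For each $\sigma$ we can therefore choose $A_0,\ldots,A_d$ successively to be independent. So each $\det\Gamma_\sigma$ is a nonzero polynomial in the positive numbers $a_c(v)$, and a generic choice works for all $\sigma$.
\end{proof}

\subsection{Variation of the weights}

From now on $n\geq4$, so that $d\geq5$. A hyperbolic $d$-simplex with Gram matrix $\Gamma$ has volume
\begin{equation}\label{simplexvolume}
|\det\Gamma|^{1/2}\int(t^t\,\Gamma\,t)^{-(d+1)/2}\,dt_1\cdots dt_d ,
\end{equation}
where $t=(t_0,\ldots,t_d)$ runs over the standard simplex. Schl\"afli's formula \cite{Mi2} states that in a smooth family of nondegenerate simplices
\begin{equation}\label{schlafli}
(d-1)\,\mathrm{d}\vol(\sigma)=-\sum_F\vol(F)\,\mathrm{d}\theta(\sigma,F).
\end{equation}
The sum is over the faces of dimension $d-2$, and $\theta(\sigma,F)$ is the dihedral angle. The formula remains valid if $A_0$ is ideal throughout the family. Indeed, we can replace $A_0$ by $A_0+sA_1$ and let $s\rightarrow0$ in the integrated formula. The angles are smooth up to $s=0$, and the volumes increase to their limits, which are bounded and continuous in the family because $d-2\geq3$.

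\begin{prop}\label{variation}
There is a sign $\eta$, depending only on $n$, such that on the simplex of weights
\begin{equation}\label{recursion}
\mathrm{d}V_n=\eta\,\frac{2\pi}{n-2}\sum_{i<j}V_{n-1}(\mu^{ij})\,(\mathrm{d}\mu_i+\mathrm{d}\mu_j).
\end{equation}
\end{prop}
\begin{proof}
Choose $a$ as in Lemma \ref{generic}. For nearby weights the simplices remain nondegenerate and their signs do not change. Proposition \ref{signedsum} and Equation \ref{schlafli} give
\begin{equation}\label{summed}
(2n-4)\,\mathrm{d}V_n=-\sum_F\vol(F)\,\mathrm{d}\Theta_F,\qquad\Theta_F=\sum_{\sigma\supset F}\varepsilon_\sigma\,\theta(\sigma,F),
\end{equation}
where $F$ runs over the $(d-2)$-simplices of $K$.

The interior of $F$ lies in the manifold part of $Y$, so the link of $F$ is a circle. Follow this circle once and continue $E$ along it. Two consecutive $d$-simplices assign the same vectors to the vertices of their common face, because the zone vectors involved are flat across that face. Let $N$ be the negative definite plane orthogonal to the vectors of $F$. An orientation of $F$ orients the link, using the orientation of $Y$, and it orients $N$, using the orientation of $E$. Project the vectors of the link to $N$. The oriented angle between consecutive projections is $\varepsilon_\sigma\theta(\sigma,F)$. Hence $\Theta_F$ is congruent modulo $2\pi$ to the angle through which the monodromy around $F$ rotates $N$.

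If the interior of $F$ lies in $Y^\circ$, the monodromy is trivial and $\mathrm{d}\Theta_F=0$.

Otherwise the interior of $F$ lies in the subset $D^\circ$ of exactly one $D=D_{ij}^\pm$ on which no further points collide. After changing the sign of $x_j$ we may assume that $D=D_{ij}^+$. Near $D^\circ$ let $B\subset S^2$ be a small disc containing $x_i$ and $x_j$. The holonomy of $L_x$ along $\partial B$ is a rotation through $2\pi(\mu_i+\mu_j)$ and is nontrivial. By the Mayer--Vietoris sequence, $H_x$ is the orthogonal sum of the cohomology groups of the parts of $U_x$ in $B$, in $-B$ and outside both discs. The involution $\chi$ exchanges the first two summands. Thus
\[ E_x=E'\oplus N',\qquad N'\cong H^1(B\setminus\{x_i,x_j\},L_x)\cong\mathbb{C}, \]
where $E'$ is the flat bundle of $D^\circ=\mathcal{M}(\mu^{ij})$. A full counterclockwise turn of $x_j$ about $x_i$ induces the Dehn twist along $\partial B$ together with its antipodal image. So it acts trivially on $E'$, and on $N'$ it acts by the holonomy $e^{\pm2\pi i(\mu_i+\mu_j)}$ along $\partial B$. The sign in the exponent is fixed by conventions.

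The circles of the classes that occur on $F$ can be chosen to avoid $\pm B$. Their zone vectors therefore lie in $E'$ and are the zone vectors for the weights $\mu^{ij}$. By dimension the vectors of $F$ span $E'$, and so $N=N'$. Moreover $K$ and $a$ restrict to data of the same kind on $D$. If $\varepsilon_F$ denotes the corresponding sign, then Proposition \ref{signedsum} gives
\begin{equation}\label{stratum}
\sum_{F\subset D}\varepsilon_F\vol(F)=V_{n-1}(\mu^{ij}).
\end{equation}

It remains to compare orientations. Orient $D^\circ$ in either way, and orient $Y$ near it by adding the counterclockwise orientation of the normal plane. The period maps then orient $E'$ and $E$, and hence $N'$. This orientation of $N'$ does not depend on the first choice, and it differs from the complex orientation by a sign. The sign is constant on the connected space $D^\circ$, and it is independent of $\mu$ by continuity. It is also independent of $D$, because permutations and sign changes of the $x_j$ respect the whole construction and permute the $D_{ij}^\pm$ transitively. When $F$ is oriented as $D$, the orientation of $N$ used above is $\varepsilon_F$ times the one induced by $E'$ and $E$. We conclude that
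\[ \Theta_F\equiv-\eta\,\varepsilon_F\,2\pi(\mu_i+\mu_j)\pmod{2\pi} \]
for a sign $\eta$ that depends only on $n$. Now substitute this into Equation \ref{summed} and use Equation \ref{stratum} for the two loci $D_{ij}^+$ and $D_{ij}^-$.
\end{proof}

The next lemma determines the constant of integration. Fix positive weights $\nu=(\nu_1,\ldots,\nu_{n-1})$ with sum $1$, and put $\mu(s)=((1-s)\nu,s)$ for $0<s<1$.

\begin{lem}\label{limit}
We have $V_n(\mu(s))\rightarrow0$ as $s\rightarrow0$.
\end{lem}
\begin{proof}
Fix $a$. By Proposition \ref{signedsum} it suffices to show that $\vol(\sigma)\rightarrow0$ for each $\sigma$. Let $\bar c$ be the class obtained from $c$ by dropping the last sign. Then $G_{\mu(s)}(c,c')\rightarrow G_\nu(\bar c,\bar c')$. On $T(v_d)$ this limit is a Gram matrix of zone vectors for $n-1$ points, so it has rank at most $2n-4$. Hence $\det\Gamma_\sigma\rightarrow0$.

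The locus in $Y$ where $x_1,\ldots,x_{n-1}$ are all parallel is a subcomplex of dimension one of the first triangulation. So it does not contain $v_l$ for $l\geq2$, and for these $l$ the class $\bar c$ takes at least two values on $T(v_l)$. It follows that $(A_k,A_l)$ has a positive limit for all $k$ and all $l\geq2$. All entries of $\Gamma_\sigma$ are nonnegative, so for small $s$
\[ t^t\,\Gamma_\sigma\,t\geq C\,(t_2+\cdots+t_d) \]
with a constant $C>0$. Since $(d+1)/2<d-1$, the integral in (\ref{simplexvolume}) stays bounded.
\end{proof}

\subsection{The volume formula}

\begin{proof}[Proof of Theorem \ref{volumethm}]
Let $W_n(\mu)$ be the right hand side of Equation \ref{volumeformula}. We have $V_3=W_3$ by Example \ref{octahedra}. Let $n\geq4$ and assume that $V_{n-1}=W_{n-1}$.

Put $\Pi=\prod\sin\alpha_j$ with $\alpha_j=\pi k\mu_j$, and let $\Pi_j$ be its derivative with respect to $\alpha_j$. Then
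\[ \sin(\alpha_i+\alpha_j)\prod_{l\neq i,j}\sin\alpha_l=\Pi_i+\Pi_j . \]
Since $\sum\mathrm{d}\mu_j=0$ we also have
\[ \sum_{i<j}(\Pi_i+\Pi_j)(\mathrm{d}\mu_i+\mathrm{d}\mu_j)=(n-2)\sum_j\Pi_j\,\mathrm{d}\mu_j=\frac{n-2}{\pi k}\,\mathrm{d}\Pi . \]
The series $W_n$ can be differentiated term by term because $n\geq4$. We obtain
\[ \mathrm{d}W_n=\frac{2\pi}{n-2}\sum_{i<j}W_{n-1}(\mu^{ij})\,(\mathrm{d}\mu_i+\mathrm{d}\mu_j). \]
By Proposition \ref{variation} the function $V_n-\eta W_n$ is constant. Dominated convergence gives
\[ \lim_{s\rightarrow0}\frac{W_n(\mu(s))}{s}=2\pi W_{n-1}(\nu)=2\pi V_{n-1}(\nu)>0 . \]
Together with Lemma \ref{limit} this shows that the constant is zero. It also shows that $W_n(\mu(s))>0$ for small $s$. Since $V_n$ is positive, we have $\eta=1$ and $V_n=W_n$.
\end{proof}

\begin{rmk}
The series in Equation \ref{volumeformula} also occurs in two-dimensional gauge theory. Up to normalization, Witten's formulas \cite{Wi} give it as the volume of the space of flat $SU(2)$-connections on the real projective plane with $n$ punctures and holonomy eigenvalues $e^{\pm\pi i\mu_j}$. Our proof does not use this, and we do not know a volume preserving correspondence between the two moduli spaces that would explain it.
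\end{rmk}

\section*{Appendix: Chamber integrals}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Here we prove the properties of the integrals (\ref{masses}) that were used above.

\begin{lem}\label{masslemma}
The functions $m_c$ are finite and continuous on $Y$ away from the cusps. Near a cusp $y$ with $T(y)=\{c_0\}$, the function $m_{c_0}$ tends to infinity and the other $m_c$ are bounded. Consequently $\bar m=m/\sum m_c$ extends continuously to $Y$, with $\supp\bar m(y)=T(y)$ for all $y$.
\end{lem}
\begin{proof}
Put $\delta=\min\mu_j$. For positive numbers $b_j$ and distinct indices $k,l$ we have
\begin{equation}\label{amgm}
\prod_jb_j^{\mu_j}\leq(b_kb_l)^\delta\sum_jb_j^{1-2\delta},\qquad
b_l^\delta\,b_j^{1-2\delta}\leq b_l^{1-\delta}+b_j^{1-\delta}.
\end{equation}

Let $x^0\in X$ be such that $x_k^0$ and $x_l^0$ are not parallel, and take $b_j=|\langle x_j,\ell\rangle|^{-1}$. Each $x_j^0$ is parallel to at most one of $x_k^0$ and $x_l^0$. By (\ref{amgm}) the function $\rho_x$ is therefore bounded by a sum of terms $b_i^\delta b_{i'}^{1-\delta}$ in which $x_i^0$ and $x_{i'}^0$ are not parallel. For $x$ near $x^0$ these terms are uniformly bounded in $L^q(S^2)$ if $1<q<1/(1-\delta)$. So the $\rho_x$ are uniformly integrable. As $x\rightarrow x^0$ the restriction of $\rho_x$ to $\Delta_c(x)$ converges almost everywhere, and Vitali's theorem gives the first statement.

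Near a cusp we may change signs and rotate so that each $x_j$ is a positive multiple of $(\xi_j,1)$ with $\xi_j\in\mathbb{R}^2$ small. Write $\ell$ as a positive multiple of $(\cos\varphi,\sin\varphi,t)$ and put $t_j=-\langle\xi_j,(\cos\varphi,\sin\varphi)\rangle$. The chambers other than $\Delta_{c_0}$ lie in the set $\min t_j<t<\max t_j$, and there
\[ \rho_x(\ell)\,d\ell\leq C\prod_j|t-t_j|^{-\mu_j}\,dt\,d\varphi . \]
Since $\sum\mu_j=1$, the integral over $t$ is invariant under affine changes of the variable. So we may assume that the smallest $t_j$ is $0$ and the largest is $1$. By (\ref{amgm}) the integrand is then at most a constant times $\sum_j|t-t_j|^{\delta-1}$, whose integral over $[0,1]$ is bounded independently of the $t_j$. Thus $m_c$ is bounded for $c\neq c_0$.

At the cusp itself $\rho_x(\ell)=|\langle x_1,\ell\rangle|^{-1}$ is not integrable. By Fatou's lemma $\sum m_c$, and hence $m_{c_0}$, tends to infinity.
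\end{proof}

\end{document}
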